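\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=25mm]{geometry}

\newcommand\Qvec{{\bf Q}}
\newcommand\Hvec{{\bf H}}
\newcommand\Vvec{{\bf V}}
\newcommand\Ivec{{\bf I}}
\newcommand\xvec{{\bf x}}
\newcommand\evec{{\bf e}}
\newcommand\mvec{{\bf m}}
\newcommand\nvec{{\bf n}}
\newcommand\kvec{{\bf k}}
\newcommand\Rr{{\mathbb R}}
\newcommand\Acal{{\cal A}}
\newcommand\Dcal{{\cal D}}
\newcommand\ethb{\bar{\eth}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Biaxiality of stable Landau-de Gennes equilibria in nematic droplets with arbitrary elastic constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Preliminaries}
\label{sec:prelim}

We consider a nematic liquid crystal filling the ball $B(0,R_0)\subset\Rr^3$. Its state is a map $\Qvec$ into the space $S_0$ of symmetric traceless $3\times3$ matrices, normed by $|\Qvec|^2=\Qvec_{ij}\Qvec_{ij}$. A tensor is \emph{biaxial} if its three eigenvalues are distinct. Otherwise it equals $s(\nvec\otimes\nvec-\Ivec/3)$ for some $s\in\Rr$ and $\nvec\in S^2$, and we call it \emph{uniaxial}; the value $s=0$ is allowed. We write $r=|\xvec|$ and $\evec=\xvec/r$, and ${\bf M}^\circ$ denotes the symmetric traceless part of a matrix ${\bf M}$.

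The Landau-de Gennes energy with three elastic constants is
\begin{equation}\label{eq:energy}
I_{LG}[\Qvec]=\int_{B(0,R_0)}\frac{L_1}{2}|\nabla\Qvec|^2+\frac{L_2}{2}\Qvec_{ij,j}\Qvec_{ik,k}+\frac{L_3}{2}\Qvec_{ij,k}\Qvec_{ik,j}+f_B(\Qvec)~dV,
\end{equation}
where
$$f_B(\Qvec)=-\frac{a^2}{2}\tr\Qvec^2-\frac{b^2}{3}\tr\Qvec^3+\frac{c^2}{4}\left(\tr\Qvec^2\right)^2,\qquad a^2,b^2,c^2>0 .$$
Low temperatures correspond to large values of $t=27a^2c^2/b^4$. The potential $f_B$ is minimized by the uniaxial tensors with $s=s_+=(b^2+\sqrt{b^4+24a^2c^2})/(4c^2)$. We impose radial anchoring, so that the admissible space is
\begin{equation}\label{eq:adm}
\Acal=\left\{\Qvec\in W^{1,2}(B(0,R_0);S_0);~\Qvec=s_+\left(\evec\otimes\evec-\frac{\Ivec}{3}\right)\text{ on }\partial B(0,R_0)\right\}.
\end{equation}

The integrands multiplying $L_2$ and $L_3$ differ by a null Lagrangian, so only the sum $L_2+L_3$ matters. Our only hypothesis on the elastic constants is
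\begin{equation}\label{eq:range}
L_1>0,\qquad \kappa:=\frac{L_2+L_3}{L_1}>-\frac32 ,
\end{equation}
and we set $\delta=1+2\kappa/3>0$. The \emph{one-constant} theory is the case $\kappa=0$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
0\le\int|\dv\Vvec|^2~dV\le\frac23\int|\nabla\Vvec|^2~dV,\qquad \Vvec\in W^{1,2}_0(B(0,R_0);S_0),
\end{equation}
and both constants are sharp. Hence (\ref{eq:range}) is exactly the range in which the elastic energy is coercive on $\Acal$. In this range the direct method gives a global minimizer.

An \emph{equilibrium} is a weak solution in $\Acal$ of the Euler-Lagrange system
\begin{equation}\label{eq:EL}
L_1\left(\Delta\Qvec+\kappa(\nabla\dv\Qvec)^\circ\right)=-a^2\Qvec-b^2(\Qvec^2)^\circ+c^2|\Qvec|^2\Qvec .
\end{equation}
It is \emph{stable} if the second variation of $I_{LG}$ is non-negative on $W^{1,2}_0$, and \emph{unstable} otherwise. Local and global minimizers are stable equilibria. We need the following standard fact, which goes back to \cite{amaz} in the one-constant case.

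\begin{proposition}\label{prop:analytic}
Every equilibrium is real analytic on the closed ball. Either it is uniaxial everywhere, or it is biaxial outside a closed analytic set of measure zero.
\end{proposition}

\textit{Proof:} The system (\ref{eq:EL}) is strongly elliptic with constant coefficients and its nonlinearity is subcritical. Weak solutions are therefore smooth up to the boundary. Smooth solutions of analytic strongly elliptic systems, with analytic Dirichlet data on an analytic boundary, are analytic up to the boundary \cite{morrey}. The uniaxial set is the zero set of the analytic function $|\Qvec|^6-6(\tr\Qvec^3)^2$. $\Box$

\section{Statement of main results}
\label{sec:main}

Henao and Majumdar \cite[Theorem 1]{hm} showed that, for $\kappa=0$, global minimizers in $\Acal$ are not purely uniaxial in the limit $a^2\to\infty$. We prove this in the whole range (\ref{eq:range}), and for all stable equilibria.

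\begin{theorem}\label{thm:1}
For every $\kappa_0>-3/2$ there are constants $t_*$ and $R_*$, depending only on $\kappa_0$, with the following property. If
$$L_1>0,\qquad \kappa\ge\kappa_0,\qquad t\ge t_*,\qquad a^2R_0^2\ge R_*^2\,\delta L_1,$$
then every stable equilibrium in $\Acal$ is biaxial outside a closed analytic set of measure zero. In particular, for fixed $R_0,b^2,c^2$ and any $L_1,L_2,L_3$ satisfying (\ref{eq:range}), all local and global minimizers are biaxial almost everywhere once $a^2$ is large enough.
\end{theorem}

\textit{Comment: For $\kappa=0$, the result of \cite{hm} has been strengthened by Contreras and Lamy \cite{cl} and by Henao, Majumdar and Pisante \cite{hmp}; see also \cite{dmp}. In particular, low-temperature global minimizers on general domains have no zeros, and they attain maximal biaxiality when the boundary data are topologically non-trivial. The proofs use the maximum principle, the monotonicity formula and the regularity of minimizing harmonic maps into $S^4$, which are tools of the one-constant theory. We do not obtain these further conclusions, or treat general domains, when $\kappa\ne0$.}

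\medskip
Theorem~\ref{thm:1} follows from a symmetry theorem and an instability theorem. To state them we use the dimensionless quantities
$$\tilde\xvec=\frac{a\,\xvec}{\sqrt{\delta L_1}},\qquad \tilde\Qvec=\sqrt{\frac32}\,\frac{\Qvec}{s_+},\qquad R=\frac{aR_0}{\sqrt{\delta L_1}},\qquad \eta=\frac{b^2s_+}{3a^2}=\frac{3\left(3+\sqrt{9+8t}\right)}{4t},$$
and omit the tildes. Note that $\eta\to0$ as $t\to\infty$. Up to a positive factor and an additive constant, the energy becomes
\begin{equation}\label{eq:scaled}
\int_{B(0,R)}\frac{|\nabla\Qvec|^2+\kappa|\dv\Qvec|^2}{2\delta}-\frac12|\Qvec|^2-\frac{\sqrt6\,\eta}{3}\tr\Qvec^3+\frac{1+\eta}{4}|\Qvec|^4~dV,
\end{equation}
and the boundary value is $\Hvec=\sqrt{3/2}\,(\evec\otimes\evec-\Ivec/3)$. A \emph{radial-hedgehog solution} is an equilibrium of the form $h(r)\Hvec$. For every $\kappa$, its profile satisfies
\begin{equation}\label{eq:ode}
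h''+\frac2rh'-\frac{6h}{r^2}=h^3-h+\eta(h^3-h^2),\qquad h(0)=0,\quad h(R)=1 .
\end{equation}
We make no assumption on the sign or minimality of $h$.

\begin{theorem}\label{thm:2}
Assume (\ref{eq:range}). For every $t>0$ and $R>0$, an equilibrium that is uniaxial on a set of positive measure is a radial-hedgehog solution.
\end{theorem}

The case $\kappa=0$ is due to Lamy \cite{lamy}. For $\kappa\neq0$, Majumdar and Wang \cite{mw} reached this conclusion under the additional assumptions that $s$ depends only on $r$ and that $\nvec$ is independent of $r$. From \cite{lamy} we take the idea of showing that uniaxiality forces the Cauchy data on the boundary to be radially symmetric. There are three differences. (i) For $\kappa=0$, uniaxiality imposes a first-order constraint on $\nvec$ alone; for $\kappa\ne0$ the constraint is of second order and involves $s$. (ii) The normal derivative of $\nvec$ on the boundary no longer vanishes for algebraic reasons. It solves a Riccati equation on $S^2$, which has non-trivial solutions. (iii) We exclude these solutions by analytic continuation along complex lines in the complexified sphere.

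\begin{theorem}\label{thm:3}
For every $\kappa_0>-3/2$ there are $t_*$ and $R_*$ such that every radial-hedgehog solution with $\kappa\ge\kappa_0$, $t\ge t_*$ and $R\ge R_*$ is unstable.
\end{theorem}

The low-temperature instability of the radial-hedgehog was established by Gartland and Mkaddem \cite{gm}; for $\kappa=0$ see also \cite{maj,insz,dmp}. They allowed unequal elastic constants, and combined bounds on $h$ with numerical computation. Their result leaves out a range of elastic ratios near the loss of coercivity, and Theorem~\ref{thm:3} removes this exception. Like them, we use an upper bound for $h$ and a biaxial perturbation of the core. The new point is to take the perturbation to be a traceless Hessian. On such fields the elastic term in (\ref{eq:scaled}) does not depend on $\kappa$, so one inequality covers the whole range.

\medskip
\textit{Proof of Theorem~\ref{thm:1}:} Take $t_*$ and $R_*$ from Theorem~\ref{thm:3}. A stable equilibrium is then not a radial-hedgehog solution. By Theorem~\ref{thm:2} it is not uniaxial everywhere, and Proposition~\ref{prop:analytic} gives the conclusion. $\Box$

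\medskip
Theorems~\ref{thm:2} and \ref{thm:3} are proved in Sections~\ref{sec:symmetry} and \ref{sec:instability} respectively.

\section{Symmetry of uniaxial Landau-de Gennes equilibria}
\label{sec:symmetry}

Let $\Qvec$ be as in Theorem~\ref{thm:2}. By Proposition~\ref{prop:analytic} it is uniaxial everywhere. In this section we normalize $\xvec$ and $\Qvec$ so that the boundary is $S^2$ and $\Qvec=\evec\otimes\evec-\Ivec/3$ there. Near $S^2$ the largest eigenvalue is simple, so $\Qvec=s(\nvec\otimes\nvec-\Ivec/3)$ with $s$ and $\nvec$ analytic. Then (\ref{eq:EL}) reads
\begin{equation}\label{eq:ELu}
\Delta\Qvec+\kappa(\nabla\dv\Qvec)^\circ=\Lambda(s)\Qvec,\qquad\Lambda(1)=0,
\end{equation}
for a polynomial $\Lambda$. We put
$$\eps=\frac\kappa2>-\frac34,\qquad\mu=1+\eps>0,\qquad\text{so that}\quad\delta=1+\frac{4\eps}{3}.$$

\subsection{Expansion at the boundary}

Let $(\evec_1,\evec_2)$ be a local oriented orthonormal frame on $S^2$ and let $\mvec=(\evec_1+i\evec_2)/\sqrt2$. We write $\eth$ and $\ethb$ for covariant differentiation on $S^2$ along $\mvec$ and $\bar\mvec$. Up to normalization these are the operators of Newman and Penrose \cite{np}. For instance, if $\phi$ is a scalar function, then $\eth\phi=\mvec\cdot\nabla\phi$ and $\eth^2\phi$ is the spherical Hessian of $\phi$ evaluated at $(\mvec,\mvec)$. The rules of computation are
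\begin{equation}\label{eq:rules}
\eth\evec=\mvec,\qquad\eth\mvec=0,\qquad\eth\bar\mvec=-\evec,
\end{equation}
and their conjugates. Put $\Delta_S=\eth\ethb+\ethb\eth$. If $B$ is the $\mvec$-component of a real tangent field, then $\Dcal B=\ethb B+\eth\bar B$ is the divergence of that field. On complex scalar functions,
$$2\ethb\eth\phi=\Delta_S\phi,\qquad\Delta_S\eth\phi=\eth(\Delta_S\phi+\phi),\qquad4\ethb^2\eth^2\phi=\Delta_S(\Delta_S+2)\phi .$$
Hence $\eth\phi\equiv0$ on $S^2$ forces $\phi$ to be constant, and $\eth^2\phi\equiv0$ forces $\phi$ to be an affine function of $\evec$.

The tensor $\Qvec$ is determined by the components
$$A=\tfrac32\,\evec\cdot\Qvec\evec,\qquad B=\evec\cdot\Qvec\mvec,\qquad C=\mvec\cdot\Qvec\mvec,$$
where the dot product is bilinear. Let a dot over a symbol denote the derivative in $y=\log r$. By (\ref{eq:rules}), the products of $r\dv\Qvec$ with $\evec$ and $\mvec$ are
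$$d_0=\tfrac23\dot A+2A+\Dcal B,\qquad d_1=\dot B+3B-\tfrac13\eth A+\ethb C .$$
The three components of $r^2(\nabla\dv\Qvec)^\circ$ are
$$\dot d_0-2d_0-\tfrac12\Dcal d_1,\qquad\tfrac12\left(\dot d_1-2d_1+\eth d_0\right),\qquad\eth d_1 .$$
With ${\cal L}=\partial_y^2+\partial_y+\Delta_S$, those of $r^2\Delta\Qvec$ are
$${\cal L}A-6A-6\Dcal B,\qquad{\cal L}B-5B+2\eth A-2\ethb C,\qquad{\cal L}C-2C+4\eth B .$$
Setting $\lambda=r^2\Lambda(s)$, we can therefore write (\ref{eq:ELu}) as
\begin{align}
\lambda A&=\delta(\ddot A+\dot A-6A)+\left(1+\tfrac\eps3\right)\Delta_SA+\eps\Dcal\dot B-(6+7\eps)\Dcal B-\eps\Dcal\ethb C,\label{eq:A}\\
\lambda B&=\mu(\ddot B+\dot B)+\Delta_SB-(5+6\eps)B+\eps\eth\Dcal B+\tfrac\eps3\eth\dot A+2\delta\eth A+\eps\ethb\dot C-2\mu\ethb C,\label{eq:B}\\
\lambda C&=\ddot C+\dot C+(\Delta_S-2+2\eps\eth\ethb)C+2\eps\eth\dot B+(4+6\eps)\eth B-\tfrac{2\eps}3\eth^2A.\label{eq:C}
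\end{align}
The case $B=C=0$, $A=A(r)$ gives (\ref{eq:ode}) after rescaling.

We expand at the boundary $y=0$:
$$A=1+\sigma y+A_2y^2+A_3y^3+\dots,\qquad B=wy+B_2y^2+B_3y^3+\dots$$
The coefficients are analytic on $S^2$. With $\rho=s(\nvec\cdot\evec)^2$, uniaxiality gives
$$A=\rho-|B|^2/\rho,\qquad s=\rho+2|B|^2/\rho,\qquad C=B^2/\rho .$$
Thus $\lambda=\Lambda'(1)\sigma y+O(y^2)$ and $C=\sum_{j\ge2}C_jy^j$, where
\begin{equation}\label{eq:Cj}
C_2=w^2,\qquad C_3=2wB_2-\sigma w^2,\qquad C_4=(B_2-\sigma w)^2+2wB_3-(A_2+|w|^2)w^2 .
\end{equation}
Equation (\ref{eq:A}) at order $y^0$ and equation (\ref{eq:B}) at orders $y^0$ and $y^1$ yield
\begin{equation}\label{eq:coef}
\begin{gathered}
A_2=3-\frac\sigma2-\frac{\eps}{2\delta}\Dcal w,\qquad B_2=-\frac w2-\frac{\eps}{6\mu}\eth\sigma,\\
6\mu B_3=(6+7\eps)w-\Delta_Sw-2\eps\ethb(w^2)-\frac{\eps\mu}{\delta}\eth\Dcal w-2\mu\eth\sigma .
\end{gathered}
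\end{equation}
Equation (\ref{eq:C}) at orders $y^0$, $y^1$ and $y^2$ now gives three constraints on $(\sigma,w)$:
\begin{gather}
\eps\eth w+w^2=0,\label{eq:C0}\\
\frac{\eps(1+2\eps)}{3\mu}\eth^2\sigma+\frac\eps\mu w\eth\sigma+(3\sigma+2)w^2-2\mu\eth w=0,\label{eq:C1}\\
12C_4+3C_3+(\Delta_S-2+2\eps\eth\ethb)w^2+6\eps\eth B_3+(4+6\eps)\eth B_2-\frac{2\eps}3\eth^2A_2=0.\label{eq:C2}
\end{gather}
Our aim is to show that $w=0$ and that $\sigma$ is constant. We first solve the Riccati equation (\ref{eq:C0}).

\begin{lemma}\label{lem:riccati}
Let $W$ be the $\mvec$-component of a smooth real tangent field on $S^2$, with $\eth W+W^2=0$. Then $W=\eth\ell/\ell$ for a complex affine function $\ell=\ell_0+\kvec\cdot\evec$ without zeros on $S^2$. The number $\nu=\ell_0^2-\kvec\cdot\kvec$ is non-zero, and with $F=\nu/\ell^2$ we have
\begin{equation}\label{eq:W}
\ethb W=\tfrac12(F-1),\qquad\Delta_SW=(1-2F)W,\qquad(\Delta_S-2+2\eps\eth\ethb)W^2=2\mu(1-3F)W^2 .
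\end{equation}
If $\ell$ is real, then $\ell_0\ne0$ and $|W|^2=\ell_0/\ell-(F+1)/2$.
\end{lemma}

\textit{Proof:} By the Hodge decomposition on $S^2$, $W=\eth\phi$ for a complex function $\phi$. Then $\ell=e^\phi$ satisfies $\eth^2\ell=0$, so it is affine. From (\ref{eq:rules}),
$$\ethb\eth\ell=\ell_0-\ell,\qquad2\,\eth\ell\,\ethb\ell=\kvec\cdot\kvec-(\ell-\ell_0)^2 .$$
These give the first formula in (\ref{eq:W}) and the formula for $|W|^2$. The other two formulas follow from $\eth W=-W^2$ and $\eth F=-2FW$. Since $2\ethb W=\Delta_S\phi$ has mean zero, $F\not\equiv0$. A real $\ell$ has one sign, so its mean $\ell_0$ is non-zero. $\Box$

\subsection{Radial symmetry of the Cauchy data}

\begin{proposition}\label{prop:w}
We have $w\equiv0$.
\end{proposition}

\textit{Proof:} Suppose not. Then $\eps\neq0$ by (\ref{eq:C0}), and $w=\eps W$ with $W$ as in Lemma~\ref{lem:riccati} and $\ell$ non-constant.

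\textit{Step 1: two scalar equations.} On the dense open set $\{W\neq0\}$, put $\phi'=\eth\phi/W$ for scalar functions $\phi$. Then $\ell'=\ell$, $F'=-2F$ and $\eth(W\phi)=W^2(\phi'-\phi)$. Define
$$u=\sigma+\frac{2(1+2\eps)}{3\eps},\qquad E=\Dcal W=\frac{F+\bar F}{2}-1 .$$
Equation (\ref{eq:C1}) becomes
\begin{equation}\label{eq:u}
(1+2\eps)u''-(1-\eps)u'+9\eps\mu u=0 .
\end{equation}
By (\ref{eq:coef}) and (\ref{eq:W}), we have $A_2=3-\sigma/2-\eps^2E/(2\delta)$, $B_2=\beta_2W$ and $B_3=\beta_3W$, with
$$\beta_2=-\frac\eps2-\frac{\eps u'}{6\mu},\qquad\beta_3=\frac{\eps(5+2\eps)}6+\frac{\eps(1-\eps)}3F-\frac{\eps^2}{6\delta}E'-\frac{u'}3 .$$
Dividing (\ref{eq:C2}) by $W^2$ and using (\ref{eq:Cj}), we obtain
\begin{multline*}
12(\beta_2-\eps\sigma)^2-12\eps^2A_2-12\eps^4|W|^2+6\eps\beta_2-3\eps^2\sigma+2\eps^2\mu(1-3F)\\
+6\eps(\beta_3'+3\beta_3)+(4+6\eps)(\beta_2'-\beta_2)-\frac{2\eps}3(A_2''-A_2')=0 .
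\end{multline*}
After substitution this takes the form
\begin{equation}\label{eq:P}
P(u,u',u'')=\frac{2\eps^3}{3\delta}\left(E''+5E'-9\eps E\right)+4\eps^2(1+2\eps)F+12\eps^4|W|^2-k_0 ,
\end{equation}
where
$$k_0=\tfrac13\left(16+40\eps-44\eps^2\right)+8\eps^3$$
and $P$ is a polynomial of degree at most two, with constant coefficients and no constant term. We shall not need these coefficients.

\textit{Step 2: continuation along a complex line.} Fix $\evec_0\in S^2$ with $\eth\ell(\evec_0)\ne0$, and let $\mvec_0=\mvec(\evec_0)$. All the functions above extend holomorphically to a neighbourhood of $\evec_0$ in the quadric $\{\evec\in{\mathbb C}^3;~\evec\cdot\evec=1\}$. In particular $\bar\ell$ extends as $\bar\ell_0+\bar\kvec\cdot\evec$.

The line $\zeta\mapsto\evec_0+\zeta\mvec_0$ lies in the quadric and has a null tangent. By continuity, this tangent is parallel to the extension of $\mvec$. The function $\ell$ is an affine coordinate on the line, and since $\ell'=\ell$, the prime acts there as $\ell\,d/d\ell$. By (\ref{eq:u}), the restriction of $u$ to the line is a linear combination of terms $\ell^\gamma$ and $\ell^\gamma\log\ell$, where $\gamma$ is a root of
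$$\chi(\gamma)=(1+2\eps)\gamma^2-(1-\eps)\gamma+9\eps(1+\eps).$$
The left-hand side of (\ref{eq:P}) thus continues analytically along every path in $\{\ell\ne0\}$. The right-hand side is a rational function on the line. Indeed, $|W|^2=\eth\ell\,\ethb\bar\ell/(\ell\bar\ell)$, and the numerator is a polynomial in $\evec$ because $\mvec\otimes\bar\mvec$ is.

\textit{Step 3: $\ell$ may be taken real.} Suppose that $\bar\ell/\ell$ is not constant. By analyticity we can choose $\evec_0$ so that $\eth\ell$, $\eth\bar\ell$ and $\eth(\bar\ell/\ell)$ are all non-zero there. The line then contains a simple zero of $\bar\ell$ at which $\ell\ne0$. At this point $\bar F=\bar\nu/\bar\ell^2$ has a double pole, so $E''$ has a pole of order four. Every other term of (\ref{eq:P}) has a pole of order at most three, which is a contradiction. Hence $\bar\ell/\ell$ is constant, and after multiplication by a constant $\ell$ is real.

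\textit{Step 4: comparison of exponents.} Now $E=F-1$. By Lemma~\ref{lem:riccati}, equation (\ref{eq:P}) reads
\begin{equation}\label{eq:P2}
P(u,u',u'')=k_2\ell^{-2}+12\eps^4\ell_0\,\ell^{-1}-k_1,\qquad k_1=k_0+\frac{8\eps^5}{\delta},
\end{equation}
for some constant $k_2$. On the line, the left-hand side is a combination of terms $\ell^\gamma(\log\ell)^j$, where $\gamma$ is a root of $\chi$ or a sum of two roots, possibly equal. Such terms are linearly independent for distinct pairs $(\gamma,j)$.

Since $\eps\ell_0\ne0$, the exponent $-1$ must occur. When $\chi$ is quadratic, the sum of its roots is $(1-\eps)/(1+2\eps)$, which differs from $-1$ because $\eps\ne-2$. Therefore
$$\chi(-1)=9\eps^2+10\eps+2=0\qquad\text{or}\qquad\chi(-\tfrac12)=9\eps^2+9\eps+\tfrac34=0 .$$
As $\eps>-3/4$, this leaves only $\eps=(\sqrt7-5)/9$ and $\eps=1/\sqrt6-1/2$. Both lie in $(-0.27,0)$, where
$$k_1>\tfrac{16}{3}-3.6-1.07-0.16-0.02>0 .$$
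So the exponent $0$ must also occur. But for these two values $\chi(0)\ne0$, and the sum of the roots is positive. This contradiction proves the proposition. $\Box$

\begin{proposition}\label{prop:sigma}
The function $\sigma$ is constant.
\end{proposition}

\textit{Proof:} Since $w=0$, we have
$$A_2=3-\frac\sigma2,\qquad B_2=-\frac{\eps}{6\mu}\eth\sigma,\qquad B_3=-\frac13\eth\sigma,$$
together with $C_2=C_3=0$, $C_4=B_2^2$ and $C_5=2B_2B_3-\sigma B_2^2$. Equations (\ref{eq:C1}) and (\ref{eq:C2}) reduce to
\begin{equation}\label{eq:sig}
\eps(1+2\eps)\eth^2\sigma=0,\qquad\eps^2(\eth\sigma)^2=\eps\mu(7+8\eps)\eth^2\sigma .
\end{equation}
Thus $\eth\sigma=0$ unless $\eps=0$ or $\eps=-1/2$.

For these two values we go to higher order. By (\ref{eq:A}) at order $y$, the function $A_3$ is a combination of $1$, $\sigma$ and $\Delta_S\sigma$ with constant coefficients. By (\ref{eq:B}) at order $y^2$, $B_4$ is then such a combination of $\eth\sigma$ and $\eth\Delta_S\sigma$.

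Let $\eps=0$, the case treated in \cite{lamy}. Then $B_2=0$ and $C=B_3^2y^6+O(y^7)$. At orders $y^3$ and $y^4$, (\ref{eq:C}) gives $\eth B_3=0$ and $30B_3^2+4\eth B_4=0$. The first equation shows that $\sigma$ is affine, so $\eth B_4=0$. The second then gives $\eth\sigma=0$.

Let $\eps=-1/2$. By (\ref{eq:sig}), $3\eth^2\sigma+(\eth\sigma)^2=0$. Hence $\ell=e^{\sigma/3}$ is affine, and (\ref{eq:W}) holds for $W=\eth\sigma/3$. We have $B_2=W/2$, $B_3=-W$ and $\Delta_S\sigma=3(F-1)$. It follows that $\eth^2\sigma=-3W^2$ and $\eth^2\Delta_S\sigma=18FW^2$. At order $y^3$, (\ref{eq:C}) gives
$$20C_5+4C_4-4\eth B_4+\eth B_3+\tfrac13\eth^2A_3=0 .$$
This has the form $(c_1+c_2\ell^{-2}-15\log\ell)W^2=0$ with constants $c_1,c_2$. If $W\not\equiv0$, the first factor would vanish for an interval of values of $\ell$, which is impossible. $\Box$

\medskip
\textit{Proof of Theorem~\ref{thm:2}:} By Propositions~\ref{prop:w} and \ref{prop:sigma}, $\partial_r\Qvec=\sigma(\evec\otimes\evec-\Ivec/3)$ on $S^2$ with $\sigma$ constant. For ${\bf T}\in SO(3)$, the solutions $\Qvec(\xvec)$ and ${\bf T}^{-1}\Qvec({\bf T}\xvec){\bf T}$ therefore have the same Cauchy data on $S^2$. By ellipticity they have the same Taylor series there, and by analyticity they coincide in the ball. In particular $\Qvec(\xvec)$ commutes with all rotations fixing $\xvec$. It is thus a multiple of $\Hvec(\xvec)$, the factor depends only on $r$, and $\Qvec(0)=0$. $\Box$

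\medskip
\textit{Comment: The proof uses only (\ref{eq:ELu}) near the boundary sphere. It therefore applies to smooth solutions for any analytic frame-indifferent potential that has the boundary values as critical points. It also applies outside a spherical particle with radial anchoring. There it shows that a solution which tends to a non-zero constant at infinity is biaxial almost everywhere, for all elastic constants in (\ref{eq:range}).}

\section{Instability of the radial-hedgehog solution}
\label{sec:instability}

We return to the variables of (\ref{eq:scaled}) and first study the limit $\eta=0$, $R=\infty$. A \emph{limiting profile} is a function $h$ with $|h|\le1$ such that $h(r)\Hvec$ is a smooth solution of $\Delta\Qvec=(|\Qvec|^2-1)\Qvec$ on $\Rr^3$. The corresponding second variation is
\begin{equation}\label{eq:second}
J_\kappa[\Vvec]=\int_{\Rr^3}\frac{|\nabla\Vvec|^2+\kappa|\dv\Vvec|^2}{\delta}-(1-h^2)|\Vvec|^2+2h^2(\Hvec_{ij}\Vvec_{ij})^2~dV .
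\end{equation}
For our perturbation the positive and negative terms nearly cancel, so we need accurate bounds for $h$. The decimal coefficients in the next lemma are exact rational numbers.

\subsection{Bounds for the limiting profile}

\begin{lemma}\label{lem:profile}
Let $h$ be a limiting profile, and put $U=r^2(1-h^2)$ and $z=r/5$. Then
\begin{align}
U&\ge25z^2-25z^6\,\tau(z^2)^2&&\text{for }0\le z\le1,\label{eq:Uin}\\
U&\ge6+0.24\,z^{-2}+0.112\,z^{-4}&&\text{for }z\ge1,\label{eq:Uout}
\end{align}
where $\tau(v)=3.184-5.99v+6.95v^2-4.528v^3+1.25v^4$.
\end{lemma}

\textit{Proof:} The function $h$ extends to a smooth even function of $r$ that vanishes at $0$. Hence $\phi=h/r^2$ is a smooth radial solution of $\Delta\phi+\phi-r^4\phi^3=0$ in $\Rr^7$. In the variable $x=r^2$, the radial Laplacian of $\Rr^7$ is $4x\partial_x^2+14\partial_x$. Let
$$\phi_1=\frac NM,\qquad N=x^2+28x+320,\qquad M=x^3+31x^2+404x+2520 .$$
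Then $\partial_x\phi_1=-(x^4+56x^3+1424x^2+14800x+58720)/M^2$, and
\begin{align*}
&-\tfrac13M^3\left(\Delta\phi_1+\phi_1-x^2\phi_1^3\right)\\
&\quad=11x^6-116x^5-3088x^4+15392x^3+759040x^2-5239040x+13171200\\
&\quad=(x-4)^2(x-15)^2(11x^2+302x+2800)\\
&\qquad\quad+297x^4+1610x^3+61200x^2+57760x+3091200>0 .
\end{align*}
Suppose that $\theta=\sup|\phi|/\phi_1>1$. The supremum is attained, because $|h|\le1$ and $r^2\phi_1\to1$ at infinity. After changing the sign of $\phi$ if necessary, $\theta\phi_1-\phi$ has a zero minimum. At that point
$$0\le\Delta(\theta\phi_1-\phi)<r^4\phi_1^3(\theta-\theta^3)\le0,$$
which is absurd. Therefore $|h|\le xN/M$.

For $v\ge0$ we have the identity
\begin{align*}
100\left[\tau(v)M(25v)-25N(25v)\right]&=(125v+62)(125v^3-180v^2+67v-6)^2\\
&\quad+v^4(3125v^2-4875v+3170)\\
&\quad+v(5134v^2-3738v+1708)+136 .
\end{align*}
Both quadratic factors have negative discriminant, so the right-hand side is positive. Hence $|h|\le z^2\tau(z^2)$, which gives (\ref{eq:Uin}).

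For $r\ge5$ put $\varrho=1-6r^{-2}-6r^{-4}-70r^{-6}$ and $h_1=\sqrt\varrho$. With the Laplacian of $\Rr^3$,
$$-\frac{\Delta h_1}{h_1}\ge-\frac{\Delta\varrho}{2\varrho}\ge\left(\frac6{r^4}+\frac{36}{r^6}\right)\left(1+\frac6{r^2}\right)>\frac6{r^4}+\frac{70}{r^6}=1-h_1^2-\frac6{r^2}.$$
So $h_1$ is a strict supersolution of the equation $\Delta h-6h/r^2=h^3-h$. It tends to $1$ at infinity, and
$$h(5)^2\le(8225/9524)^2<0.7459<0.74592=\varrho(5).$$
The same comparison argument gives $|h|\le h_1$ for $r\ge5$. This is (\ref{eq:Uout}). $\Box$

\subsection{Perturbations by traceless Hessians}

A dot again denotes $r\,d/dr$, which equals $z\,d/dz$. To a radial function $g$ we associate
\begin{equation}\label{eq:defs}
\begin{gathered}
p=\dot g+g,\qquad\alpha=\tfrac13\left(\ddot g+2\dot g+3g\right),\qquad\omega=3\alpha^2+2p^2+2g^2,\\
G=\dot\alpha^2+30\alpha^2+4\alpha p-40\alpha g+12(p^2+g^2).
\end{gathered}
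\end{equation}
For $0\le z\le1$ we choose $g=29+26z-39z^2+12z^3$, so that
$$p=29+52z-117z^2+48z^3,\qquad\alpha=29+52z-143z^2+72z^3 .$$
At $z=1$ these take the values $g=28$, $p=12$ and $\alpha=10$. For $z\ge1$ we prescribe
$$\alpha=30z^{-4}-20z^{-5}$$
and let $g$ solve $\ddot g+2\dot g+3g=3\alpha$, with $g=28$ and $p=12$ at $z=1$. Then $g$ is $C^2$ and piecewise smooth. The homogeneous equation has the solutions $z^{-1\pm i\sqrt2}$, so $g$ and its dotted derivatives are $O(1/r)$ at infinity.

Let $\vartheta$ be the polar angle and $Y=(3\cos^2\vartheta-1)/2$. Our perturbation is
\begin{equation}\label{eq:V}
\Vvec=(\nabla^2\psi)^\circ,\qquad\psi=\frac{1}{\sqrt6}\,r^2g\,Y .
\end{equation}
Since $r^2Y$ is a polynomial, $\nabla^2\psi$ is Lipschitz on $\Rr^3$. At infinity, $\nabla^2\psi=O(r^{-1})$ and $\nabla^3\psi=O(r^{-2})$.

\begin{lemma}\label{lem:reduce}
For every $\kappa>-3/2$ and every limiting profile,
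$$J_\kappa[\Vvec]=4\pi\int_0^\infty G+50z^2\alpha^2-U\omega~dz .$$
\end{lemma}

\textit{Proof:} We have $\dv\Vvec=\frac23\nabla\Delta\psi$ and $|\nabla\Vvec|^2=|\nabla^3\psi|^2-\frac13|\nabla\Delta\psi|^2$. Integration by parts gives $\int|\nabla^3\psi|^2=\int|\nabla\Delta\psi|^2$, since the boundary terms on large spheres are $O(1/r)$. Consequently
$$\frac1\delta\int_{\Rr^3}|\nabla\Vvec|^2+\kappa|\dv\Vvec|^2~dV=\frac23\int_{\Rr^3}|\nabla\Delta\psi|^2~dV,$$
which is independent of $\kappa$. Put $K=(\ddot g+5\dot g)/3=\alpha+p-2g$. Differentiating (\ref{eq:V}), we find
$$\Delta\psi=\sqrt{\tfrac32}\,KY,\qquad\Hvec_{ij}\Vvec_{ij}=\alpha Y,\qquad|\Vvec|^2=\alpha^2Y^2+3p^2\sin^2\vartheta\cos^2\vartheta+\tfrac34g^2\sin^4\vartheta .$$
The spherical means of $Y^2$ and $|\Vvec|^2$ are $1/5$ and $(\alpha^2+2p^2+2g^2)/5$. Thus the positive terms of (\ref{eq:second}) are integrable, and
$$J_\kappa[\Vvec]=\frac{4\pi}5\int_0^\infty\dot K^2+6K^2+2r^2\alpha^2-U\omega~dr .$$
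From $\dot g=p-g$ and $\dot p=3\alpha-p-2g$ we get $\dot K=\dot\alpha+3\alpha-3p$, and then
$$\dot K^2+6K^2=G+\frac{d}{dr}\left[r\left(3\alpha^2-6\alpha p-\tfrac53p^2+\tfrac43pg-\tfrac{44}3g^2\right)\right].$$
The term in square brackets is continuous and vanishes at $0$ and at infinity. It remains to substitute $r=5z$. $\Box$

\begin{proposition}\label{prop:negative}
For every $\kappa>-3/2$ and every limiting profile, $J_\kappa[\Vvec]<-88\pi$.
\end{proposition}

\textit{Proof:} We split the integral in Lemma~\ref{lem:reduce} as $I_1+I_2$, over $(0,1)$ and $(1,\infty)$. Since $\omega\ge0$, we may replace $U$ by the lower bounds of Lemma~\ref{lem:profile}.

\textit{The inner integral.} On $[0,1]$,
\begin{align*}
\alpha^2&=841+3016z-5590z^2-10696z^3+27937z^4-20592z^5+5184z^6,\\
\omega&=5887+18096z-28106z^2-53520z^3+125463z^4-86112z^5+20448z^6,\\
G&=15138+66352z-95316z^2-386976z^3+961246z^4-767520z^5+210816z^6 .
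\end{align*}
Therefore
$$\int_0^1G+25z^2(2\alpha^2-\omega)~dz=-\frac{484168}{35}<-13833.3 .$$
Write $\tau(v)^2=\sum_{k=0}^8\tau_kv^k$ and $m_k=\int_0^1z^{6+2k}\omega\,dz$. In the table below the $\tau_k$ are exact, and the rational numbers $m_k$ are given to within $10^{-5}$.
$$
\begin{array}{c|r|r}
k&\tau_k&m_k\\ \hline
0&10.137856&430.76146\\
1&-38.144320&311.96306\\
2&80.137700&243.34820\\
3&-112.095304&199.07125\\
4&110.507940&168.26929\\
5&-77.914200&145.65452\\
6&37.877784&128.36692\\
7&-11.320000&114.73212\\
8&1.562500&103.70764
\end{array}
$$
The tabulated products add up to less than $625.861$, and $\sum|\tau_k|<480$. Hence $\sum\tau_km_k<625.866$. By (\ref{eq:Uin}),
\begin{equation}\label{eq:I1}
I_1<-13833.3+25\cdot625.866<1813.4 .
\end{equation}

\textit{The outer integral.} We use (\ref{eq:Uout}) and the inequality $\omega\ge2g^2\ge112\,g\,z^{-1}-1568\,z^{-2}$. This gives $I_2\le T_1+T_2-T_3$, where
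\begin{align*}
T_1&=\int_1^\infty\dot\alpha^2+(12+50z^2)\alpha^2~dz=\frac{145000}{63}<2301.59,\\
T_2&=\int_1^\infty\alpha(4p-40g)~dz,\\
T_3&=\int_1^\infty\left(0.24z^{-2}+0.112z^{-4}\right)\left(112\,g\,z^{-1}-1568\,z^{-2}\right)dz .
\end{align*}
Let $g_n=\int_1^\infty gz^{-n}\,dz$. Multiplying the equation for $g$ by $z^{-n}$ and integrating by parts, we obtain
$$(n^2+2)g_n=12+28n+\frac{90}{n+3}-\frac{60}{n+4}.$$
Thus $g_3=717/77$, $g_4=1811/252$ and $g_5=1879/324$. Since $p=d(zg)/dz$, we also have $\int_1^\infty pz^{-n}\,dz=ng_n-28$. It follows that
\begin{align*}
T_2&=-720g_4+400g_5-1120<-3974.53,\\
T_3&=112\,(0.24g_3+0.112g_5)-1568\cdot0.1024>162.48 .
\end{align*}
So $I_2<-1835.4$. Together with (\ref{eq:I1}), this gives $I_1+I_2<-22$. $\Box$

\medskip
\textit{Proof of Theorem~\ref{thm:3}:} Equation (\ref{eq:ode}) does not involve $\kappa$. The elastic part of the second variation, in a direction ${\bf Z}\in W^{1,2}_0$, equals
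$$\frac32\int|\dv{\bf Z}|^2~dV+\frac1\delta\int|\nabla{\bf Z}|^2-\frac32|\dv{\bf Z}|^2~dV .$$
By (\ref{eq:planch}) this is non-increasing in $\kappa$. It is therefore enough to treat $\kappa=\kappa_0$.

Suppose that there are stable radial-hedgehog solutions $\Qvec_k=h_k\Hvec$ with $\eta_k\to0$ and $R_k\to\infty$. The right-hand side of (\ref{eq:ode}) has the sign of $h$ when $|h|>1$, so $|h_k|\le1$ by the maximum principle. Moreover, (\ref{eq:ode}) says that
$$\Delta\Qvec_k=\left(h_k^2-1+\eta_k(h_k^2-h_k)\right)\Qvec_k .$$
By interior elliptic estimates, a subsequence converges locally uniformly to $h\Hvec$, where $h$ is a limiting profile. Passing to the limit in the stability inequality, we get $J_{\kappa_0}[{\bf Z}]\ge0$ for every compactly supported Lipschitz map ${\bf Z}:\Rr^3\to S_0$.

Take ${\bf Z}_j(\xvec)=\xi(\xvec/j)\Vvec(\xvec)$, where $0\le\xi\le1$ is a smooth cut-off function equal to $1$ near the origin. Since $\Vvec=O(r^{-1})$ and $\nabla\Vvec=O(r^{-2})$, we have $\nabla{\bf Z}_j\to\nabla\Vvec$ in $L^2(\Rr^3)$. Also $\Hvec_{il}\Vvec_{il}=\alpha Y$ lies in $L^2(\Rr^3)$. Applying Fatou's lemma to the remaining term $(1-h^2)|{\bf Z}_j|^2$, we obtain
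$$0\le\limsup_{j\to\infty}J_{\kappa_0}[{\bf Z}_j]\le J_{\kappa_0}[\Vvec].$$
This contradicts Proposition~\ref{prop:negative}. $\Box$

\end{document}
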